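\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{A Surface Area Theorem for Convex Semialgebraic Sets and Applications to Intersections of Polynomial Threshold Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\textrm{Pr}}
\newcommand{\sgn}{\textrm{sgn}}
\newcommand{\vol}{\textrm{Vol}}
\newcommand{\gns}{\mathbb{GNS}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dotp}[2]{\left\langle #1,#2\right\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{defn}{Definition}
\newtheorem*{rmk}{Remark}

\begin{document}
\maketitle

\begin{abstract}
We show that a convex set whose boundary lies in a union of $m$ algebraic hypersurfaces of degree $d$ has Gaussian surface area $O(d\sqrt{\log 2m})$, in every dimension. This extends Nazarov's theorem from polytopes to all convex semialgebraic sets. It improves exponentially in $m$ on the bound $O(dm)$ that follows from Kane's theorem for a single polynomial threshold function. The proof rests on a dimension-free bound for the curvature of an algebraic hypersurface in Gaussian space, whose exceptional set is exponentially small.

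As consequences, these sets can be agnostically learned in time $n^{O(d^2\log(2m)/\epsilon^4)}$, and systems of $m$ convex polynomial inequalities are fooled by $O(d^6\log^5(2dm/\epsilon)/\epsilon^2)$-wise independent Gaussians.
\end{abstract}

\section{Introduction}

\subsection{Polynomial Threshold Functions and Surface Area}

The function $\sgn(p(x))$, for $p$ a polynomial of degree at most $d$ on $\R^n$, is called a degree-$d$ polynomial threshold function (PTF). Most of what is known about these functions comes from showing that a random input is unlikely to lie near the boundary $\{p=0\}$. For Gaussian inputs, the natural measure of the size of a boundary is the \emph{Gaussian surface area}
$$
\Gamma(K)=\int_{\partial K}(2\pi)^{-n/2}e^{-|x|^2/2}\,d\mathcal{H}^{n-1}(x).
$$
A bound on $\Gamma(K)$ controls the noise sensitivity of $K$ \cite{Ledoux} and the time needed to learn it \cite{KOS}. Such bounds are also used in invariance principles and in the analysis of pseudorandom generators \cite{HKM}.

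A single PTF is by now well understood. Kane \cite{KaneGSA} proved the sharp bound $\Gamma\leq d/\sqrt{2\pi}$. In \cite{KaneStructure} he developed a structure theory for Gaussian polynomials and applied it to noise sensitivity and pseudorandomness. Very recently, the asymptotic Gotsman-Linial conjecture was proved in \cite{OpenAI}, and Diakonikolas and Kane \cite{DK} showed that $\tilde O(d^2/\epsilon^2)$-wise independent Gaussians fool degree-$d$ PTFs.

Much less is known about sets defined by many polynomial inequalities. Adding up Kane's bound over $m$ polynomials gives $\Gamma=O(dm)$. For $d=1$ one can do exponentially better: Nazarov showed that an intersection of $m$ halfspaces has $\Gamma=O(\sqrt{\log 2m})$ (see \cite{Nazarov} and \cite[Theorem 20]{KOS}). This fails already for $d=2$. Indeed, the complement of $m$ disjoint thin slabs near the origin is an intersection of $m$ quadratic PTFs, and its surface area is $\Omega(m)$.

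\subsection{Convexity and Curvature}

The set in this example is not convex. Convexity alone does not give a dimension-free bound, since the largest surface area of a convex set in $\R^n$ is of order $n^{1/4}$ \cite{Ball,Nazarov}. Our main result is that convexity together with bounded degree restores Nazarov's bound.

\begin{defn}
A closed convex set $K\subseteq\R^n$ with non-empty interior has \emph{complexity $(d,m)$} if there are non-zero polynomials $p_1,\ldots,p_m$, each of degree at most $d$, such that at every point of $\partial K$ some $p_j$ vanishes.
\end{defn}

This holds whenever $K$ is described by a Boolean formula, of any size, in the signs of $m$ polynomials of degree $d$. The polynomials need not be convex, and neither do the individual sets $\{p_j\leq 0\}$. Examples include intersections of $m$ ellipsoids, feasible regions of second-order cone programs with $m$ constraints, and feasible regions of $m$ linear matrix inequalities of size $d\times d$.

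\begin{thm}[The Surface Area Theorem]\label{MainThm}
If $K\subseteq \R^n$ is a convex set of complexity $(d,m)$, then
$$
\Gamma(K)\leq 33\,d\sqrt{\log 2m}.
$$
Furthermore, if $X$ is a standard Gaussian and $\rho>0$, then
$$
\pr\big(X\in K \textrm{ and } \mathrm{dist}(X,\partial K)<\rho\big)\leq 100\,\rho\, d\sqrt{\log 2m}.
$$
\end{thm}

Nazarov's argument uses the fact that the outward normal rays of a convex set are disjoint. A facet at distance $h\geq 1$ from the origin sweeps out a volume of about $1/h$ times its area, and facets with $h\gg\sqrt{\log m}$ are so small that they can be discarded by a union bound. On a curved face the analogous distance can be as large as $\sqrt n$, as it is for a sphere. The decay of the Gaussian density along the rays is then offset by the way in which the rays spread apart. We must show that these two effects nearly cancel, outside of a part of each face whose area is about $1/m$.

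The usual tool for comparing a polynomial with its derivatives is strong anticoncentration \cite{KaneStructure,DK}. Its failure probability is only inverse polynomial in its parameter, so a union bound would cost a power of $m$. We work instead with the geometry of the zero set, for which much stronger tail bounds hold.

\begin{defn}
Let $x$ be a point of a smooth hypersurface, with unit normal $\nu$ and shape operator $S=D\nu$. The \emph{tube function} at $x$ is the entire function
$$
F_x(z)=e^{-\dotp{x}{\nu}z}\det(I+zS).
$$
\end{defn}

Apart from a factor of $e^{-t^2/2}$, the number $F_x(t)$ is the factor by which Gaussian area at $x$ changes when the hypersurface is moved a distance $t$ along its normal. We write $\sigma$ for Gaussian surface measure, so that $\Gamma(K)=\sigma(\partial K)$.

\begin{thm}[The Curvature Theorem]\label{CurvThm}
Let $p$ be a polynomial on $\R^n$ of degree at most $d$, and let $\Sigma=\{x: p(x)=0,\ \nabla p(x)\neq 0\}$. Then for every $r\geq 0$,
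$$
\int_\Sigma\ \max_{z\in\mathbb{C},\ |z|\leq r}|F_x(z)|\ d\sigma(x)\leq d\,e^{(d+1)^2r^2}.
$$
\end{thm}

No convexity is assumed here. At $r=0$ this is Kane's surface area bound, up to the constant.

\begin{rmk}
The dependence on $m$ in Theorem \ref{MainThm} is optimal, as is shown by a cube of measure $1/2$. We do not know the optimal dependence on $d$. Corollary \ref{BallCor} shows that the factor $d$ cannot be replaced by anything of smaller order than $\sqrt d$.
\end{rmk}

To our knowledge, the best previous bound for sets of complexity $(d,m)$ with $d\geq 2$ was $O(\min(dm,n^{1/4}))$. The recent paper \cite{Intrinsic} proves anticoncentration inequalities that take curvature into account, for convex functions with unit gradient such as maxima of norms of projections.

Our proof of Theorem \ref{CurvThm} draws on several earlier ideas. Restricting a polynomial to a random low-dimensional sphere and applying B\'ezout's Theorem is how strong anticoncentration is proved in \cite{KaneStructure}. Curvature integrals of algebraic sets are bounded through B\'ezout's Theorem, with dimension-dependent conclusions, in \cite{BCL,Lotz}. The link between Gaussian tubes and the curvature of random level sets is the subject of Taylor's kinematic formula \cite{Taylor}.

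\subsection{Applications of the Main Theorem}

Theorem \ref{MainThm} gives a noise sensitivity bound and a learning algorithm for convex semialgebraic sets. For fixed degree and error and polynomially many inequalities, the running time is quasi-polynomial. It also gives an anticoncentration inequality for maxima of convex polynomials, and an exponential lower bound on the number of low-degree inequalities needed for a convex approximation to one convex inequality of high degree.

Our main application is to bounded independence.

\begin{thm}\label{FoolThm}
Let $p_1,\ldots,p_m$ be convex polynomials on $\R^n$ of degree at most $d$, and let $K=\{x:p_j(x)\leq 0\textrm{ for all }j\}$. For $0<\epsilon<1/2$ there is an integer
$$
k=O\big(d^6\log^5(2dm/\epsilon)/\epsilon^2\big)
$$
with the following property. If a random vector $X'$ has the same moments of degree at most $k$ as a standard Gaussian $X$, then
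$$
|\pr(X'\in K)-\pr(X\in K)|\leq\epsilon.
$$
In particular, this holds if the coordinates of $X'$ are $k$-wise independent standard Gaussians.
\end{thm}

Unlike Theorem \ref{MainThm}, this result requires the polynomials themselves to be convex. Its proof combines Theorem \ref{MainThm} with the wave operator method of \cite{DK}.

\subsection{Overview of the Paper}

Section \ref{BasicSec} fixes notation and collects the standard facts that we need. We prove Theorem \ref{CurvThm} in Section \ref{CurvSec} and Theorem \ref{MainThm} in Section \ref{MainSec}. Section \ref{NSSec} treats noise sensitivity, learning and approximation, and Section \ref{FoolSec} contains the proof of Theorem \ref{FoolThm}. Section \ref{ConclusionSec} lists the questions that remain.

\section{Basic Results and Notation}\label{BasicSec}

\subsection{Basic Notation}

Throughout, $d$ and $m$ are positive integers, logarithms are natural, and implied constants are absolute. We write $\gamma$ for the standard Gaussian measure on $\R^n$, $\varphi$ for its density, and $X$ for a random vector with this law. Thus $d\sigma=\varphi\,d\mathcal{H}^{n-1}$. We let $|f|_2=\E[f(X)^2]^{1/2}$. The closed ball of radius $\rho$ about $x$ is $B(x,\rho)$, and the real zero set of $p$ is $Z(p)$.

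At a point $x$ of a smooth hypersurface we write $h=\dotp{x}{\nu}$, and we let $\kappa_1,\ldots,\kappa_{n-1}$ be the eigenvalues of $S$. Then
$$
F_x(z)=e^{-hz}\prod_i(1+\kappa_iz).
$$
Reversing the normal replaces $F_x(z)$ by $F_x(-z)$, so the maximum in Theorem \ref{CurvThm} does not depend on the choice of normal. If the hypersurface is $\{p=0\}$ and $\nu=\nabla p/|\nabla p|$, then $S$ is the restriction of the form $\nabla^2p/|\nabla p|$ to $\nu^\perp$.

The map $(x,t)\mapsto x+t\nu(x)$ has Jacobian $|\det(I+tS)|$, and $\varphi(x+t\nu)=\varphi(x)e^{-ht-t^2/2}$. Hence the image of a measurable set $A$ of pairs $(x,t)$ has Gaussian measure at most
\begin{equation}\label{RayEqn}
\iint_A|F_x(t)|\,e^{-t^2/2}\,dt\,d\sigma(x),
\end{equation}
with equality if the map is injective on $A$.

\subsection{Basic Facts about Gaussians}

\begin{lem}[Carbery and Wright \cite{CW}]\label{CWLem}
If $p$ has degree at most $d$ and $|p|_2=1$, then $\pr(|p(X)|\leq\eta^d)=O(d\eta)$ for all $\eta>0$.
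\end{lem}

For $0\leq\delta\leq 1$, let $X$ and $Y$ be jointly Gaussian standard vectors with cross-covariance $(1-\delta)I$. The noise sensitivity $\gns_\delta(K)$ is the probability that exactly one of $X$ and $Y$ lies in $K$.

\begin{lem}[Ledoux \cite{Ledoux}; see also \cite{KOS}]\label{LedouxLem}
For every convex set $K$, we have $\gns_\delta(K)=O(\sqrt\delta\,\Gamma(K))$.
\end{lem}

\subsection{The Regular Part of the Boundary}

\begin{lem}\label{RegLem}
Let $K$ have complexity $(d,m)$. There are polynomials $q_1,\ldots,q_m$ of degree at most $d$ and a relatively open set $\partial'K\subseteq\partial K$ such that:
\begin{enumerate}
\item $\mathcal{H}^{n-1}(\partial K\setminus\partial'K)=0$.
\item For each $x\in\partial'K$ there is a $j$ such that $\nabla q_j(x)\neq 0$ and $\partial K$ coincides with $Z(q_j)$ near $x$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $q_j$ be the product of the distinct irreducible factors of $p_j$, and let $Q$ be the product of the distinct irreducible factors of $p_1\cdots p_m$. Set $\partial'K=\{x\in\partial K:\nabla Q(x)\neq 0\}$. Since $Q$ is square-free, the set $\{Q=0,\nabla Q=0\}$ has dimension at most $n-2$. This gives the first claim.

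Near a point $x\in\partial'K$, the set $Z(Q)$ is a smooth hypersurface. It contains $\partial K$, which is a topological $(n-1)$-manifold. By invariance of domain, the two sets agree near $x$. Choose $j$ with $q_j(x)=0$ and write $Q=q_js$. Then $\nabla Q(x)=s(x)\nabla q_j(x)$, so both $s(x)$ and $\nabla q_j(x)$ are non-zero. The second claim follows.
\end{proof}

\section{Proof of the Curvature Theorem}\label{CurvSec}

\subsection{Overview of the Proof}

The surface area bound of \cite{KaneGSA} comes from counting the points at which a random circle meets $\Sigma$. We replace the circle by a random sphere of dimension $k+1$, which meets $\Sigma$ in a $k$-dimensional manifold. We then count the points at which this manifold is tangent to a member of a fixed pencil of great $k$-spheres. B\'ezout's Theorem bounds the count in terms of $d$ and $k$ alone. On the other hand, the expected count is given by integrating a random determinant over $\Sigma$, and the mean of this determinant is exactly the $k^{\textrm{th}}$ derivative of $F_x$ at $0$.

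\subsection{A Random Determinant}

For $x\in\Sigma$ and $k\geq 0$, let $Y$ be a matrix whose $k$ columns are independent standard Gaussians in $\nu^\perp$. Define
$$
\Delta_k(x)=\det(Y^TSY-hI_k),
$$
with $\Delta_0=1$.

\begin{lem}\label{DetLem}
We have $\E[\Delta_k(x)]=F_x^{(k)}(0)$.
\end{lem}
\begin{proof}
Work in an orthonormal basis of $\nu^\perp$ that diagonalizes $S$. A $j\times j$ matrix of independent standard Gaussians has expected squared determinant $j!$. By the Cauchy-Binet formula, every $j\times j$ principal minor of $Y^TSY$ therefore has mean $j!\,e_j(\kappa)$, where $e_j$ is the elementary symmetric polynomial. Expanding in principal minors gives
$$
\E[\Delta_k(x)]=\sum_{j=0}^k\binom kj(-h)^{k-j}j!\,e_j(\kappa).
$$
By the Leibniz rule, this is the $k^{\textrm{th}}$ derivative of $e^{-hz}\sum_je_j(\kappa)z^j$ at $0$.
\end{proof}

\subsection{Counting Tangencies}

\begin{prop}\label{CountProp}
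For every $k\geq 0$,
$$
I_k:=\int_\Sigma\E|\Delta_k(x)|\,d\sigma(x)\leq\frac{d}{\sqrt{2\pi}}\,(d+1)^k\,2^{k/2}(k/2)!.
$$
\end{prop}
\begin{proof}
Let $G$ be an $n\times(k+2)$ matrix of independent standard Gaussians. For $u$ in the unit sphere $\mathbb{S}^{k+1}\subset\R^{k+2}$ and $1\leq i\leq k$, let $v_i(u)=\mathbf{e}_i-u_iu$ be the projection of the $i^{\textrm{th}}$ coordinate vector onto the tangent space at $u$. Define $\Phi:\mathbb{S}^{k+1}\rightarrow\R^{k+1}$ by
$$
\Phi_0(u)=p(Gu),\qquad \Phi_i(u)=\dotp{\nabla p(Gu)}{Gv_i(u)}\quad(1\leq i\leq k).
$$
As polynomials in $u$, $\Phi_0$ has degree at most $d$ and the other $\Phi_i$ have degree at most $d+1$. By B\'ezout's Theorem, for every $G$ and every $w$, the system $|u|^2=1$, $\Phi(u)=w$ has at most $2d(d+1)^k$ non-degenerate solutions. Let $B_\delta=[-\delta,\delta]^{k+1}$. Applying the area formula for each $G$ and taking expectations, we find that
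\begin{equation}\label{BezoutEqn}
\int_{\mathbb{S}^{k+1}}\frac{\E\big[\one_{B_\delta}(\Phi(u))\,|\det D\Phi(u)|\big]}{\vol(B_\delta)}\,du\leq 2d(d+1)^k.
\end{equation}

We now bound the integrand from below as $\delta\rightarrow 0$. Fix a $u$ with $u_1^2+\cdots+u_k^2<1$, which is almost every $u$. The vectors $v_i(u)$ are then linearly independent. Choose an orthonormal basis $a_1,\ldots,a_k,b$ of the tangent space such that $v_i(u)=\sum_jA_{ij}a_j$ for an invertible matrix $A$. The vectors
$$
X=Gu,\qquad Y^j=Ga_j,\qquad Z=Gb
$$
are independent standard Gaussians, and they determine $G$. Let $Y$ be the matrix with columns $Y^j$. Then
\begin{equation}\label{PhiEqn}
\Phi(u)=\big(p(X),\ AY^T\nabla p(X)\big).
\end{equation}

Suppose that $\Phi(u)=0$ and $\nabla p(X)\neq 0$. This means that $X\in\Sigma$ and that each $Y^j$ is orthogonal to $\nu=\nabla p(X)/|\nabla p(X)|$. The derivative of $\Phi_0$ along each $a_j$ is then $0$, and its derivative along $b$ is $\dotp{\nabla p}{Z}$. Since $\dotp{\mathbf{e}_i}{a_j}=\dotp{v_i}{a_j}=A_{ij}$, the derivative of $v_i$ along $a_j$ is $-A_{ij}u-u_ia_j$. Thus the derivative of $\Phi_i$ along $a_j$ is
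$$
\sum_{l}A_{il}\dotp{Y^l}{\nabla^2p\,Y^j}-A_{ij}\dotp{\nabla p}{X}-u_i\dotp{\nabla p}{Y^j}.
$$
The last term vanishes, and what remains is the $(i,j)$ entry of $|\nabla p|\,A\,(Y^TSY-hI_k)$. Therefore
\begin{equation}\label{JacEqn}
|\det D\Phi(u)|=|\det A|\cdot|\nabla p(X)|^{k+1}\cdot|\dotp{\nu}{Z}|\cdot|\det(Y^TSY-hI_k)|.
\end{equation}

On the open set $\Omega=\{(X,Y,Z):\nabla p(X)\neq 0\}$, the map (\ref{PhiEqn}) is a submersion. So for any continuous function $\psi$ with compact support in $\Omega$, the coarea formula gives
$$
\lim_{\delta\rightarrow 0}\frac{\E[\one_{B_\delta}(\Phi(u))\,\psi]}{\vol(B_\delta)}
=\int_\Sigma\frac{1}{|\nabla p(x)|}\cdot\frac{(2\pi)^{-k/2}}{|\det A|\,|\nabla p(x)|^k}\cdot\E\big[\psi\ \big|\ X=x,\ Y^T\nu=0\big]\,d\sigma(x).
$$
The second factor is the density at $0$ of the Gaussian vector $AY^T\nabla p(x)$. Under the conditioning, the $Y^j$ are independent standard Gaussians in $\nu^\perp$, and $Z$ is an independent standard Gaussian.

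Apply this with $\psi=\chi\,|\det D\Phi(u)|$, where $\chi$ runs through compactly supported continuous functions increasing from $0$ to $1$ on $\Omega$. By (\ref{JacEqn}), the factors of $|\det A|$ and $|\nabla p|$ cancel. Since $\E|\dotp{\nu}{Z}|=\sqrt{2/\pi}$, monotone convergence shows that the integrand in (\ref{BezoutEqn}) has lower limit at least
$$
(2\pi)^{-k/2}\sqrt{2/\pi}\ I_k.
$$
This does not depend on $u$. By Fatou's Lemma,
$$
\vol(\mathbb{S}^{k+1})\,(2\pi)^{-k/2}\sqrt{2/\pi}\ I_k\leq 2d(d+1)^k.
$$
Substituting $\vol(\mathbb{S}^{k+1})=2\pi^{k/2+1}/(k/2)!$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CurvThm}]
Let $R$ be the length of a standard Gaussian in $\R^2$. Then $\E[R^k]=2^{k/2}(k/2)!$ and $\E[e^{R^2/4}]=2$. Put $a=(d+1)r$. We bound $F_x$ by its Taylor series, and use Lemma \ref{DetLem} and Proposition \ref{CountProp}:
$$
\int_\Sigma\max_{|z|\leq r}|F_x(z)|\,d\sigma(x)\leq\sum_{k\geq 0}\frac{r^k}{k!}I_k\leq\frac{d}{\sqrt{2\pi}}\,\E[e^{aR}].
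$$
Since $aR\leq a^2+R^2/4$, the right hand side is at most $2de^{a^2}/\sqrt{2\pi}\leq de^{a^2}$.
\end{proof}

\section{Proof of the Surface Area Theorem}\label{MainSec}

\subsection{From Upper Bounds to Lower Bounds}

Theorem \ref{CurvThm} bounds the tube function from above, whereas Nazarov's argument needs a bound from below. On the boundary of a convex set all zeros of $F_x$ are negative, and this lets us pass from one to the other. It is for this step that we need complex values of $z$.

\begin{lem}\label{JensenLem}
Let $F(z)=e^{-hz}\prod_i(1+\kappa_iz)$, where $h$ is real and all $\kappa_i\geq 0$. Let $r>0$, and suppose that $|F(z)|\leq e^L$ for all complex $z$ with $|z|\leq r$. Then
\begin{enumerate}
\item $h-\sum_i\kappa_i\leq 2L/r$.
\item $\log F(\tau r)\geq-2L(\tau+\tau^2)$ for all $\tau\geq 0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $s_i=r\kappa_i$ and $g_i=\min(s_i,1/s_i)$, with $g_i=0$ if $s_i=0$. We have the Fourier expansion
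$$
\log|1+s_ie^{\mathrm{i}\theta}|=\log^+s_i+g_i\cos\theta-\frac{g_i^2}{2}\cos2\theta+\cdots.
$$
Average the inequality $\log|F(re^{\mathrm{i}\theta})|\leq L$ against the non-negative weights $1-\cos\theta$ and $1-\cos2\theta$. This gives
$$
\sum_i\log^+s_i+\frac12\Big(hr-\sum_ig_i\Big)\leq L,\qquad\qquad \sum_i\Big(\log^+s_i+\frac{g_i^2}{4}\Big)\leq L.
$$
For $s\geq 1$ we have $4\log s+s^{-2}\geq 1$. It follows that
\begin{equation}\label{TwoBoundsEqn}
hr-\sum_ig_i\leq 2L,\qquad\qquad\sum_i\min(s_i,1)^2\leq 4L.
\end{equation}
The first claim follows because $g_i\leq s_i$. For the second, we use $\log(1+y)\geq y-y^2/2$ and $g_i\leq\min(s_i,1)$ to get
$$
\log(1+\tau s_i)\geq\log\big(1+\tau\min(s_i,1)\big)\geq\tau g_i-\frac{\tau^2}{2}\min(s_i,1)^2.
$$
Now sum over $i$, subtract $\tau hr$, and apply (\ref{TwoBoundsEqn}).
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{MainThm}]
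Let $\partial'K$ be as in Lemma \ref{RegLem}, and orient it by the outward normal. Since $K$ is convex, all the $\kappa_i$ are non-negative. Put
$$
\ell=\log 2m,\qquad r=\frac{\sqrt\ell}{d+1},\qquad M(x)=\max_{|z|\leq r}|F_x(z)|\geq 1.
$$
Applying Theorem \ref{CurvThm} to each of $q_1,\ldots,q_m$ gives
\begin{equation}\label{MEqn}
\int_{\partial'K}M\,d\sigma\leq m\,d\,e^{\ell}=\frac d2\,e^{2\ell}.
\end{equation}

Call $x\in\partial'K$ \emph{good} if $M(x)\leq e^{2\ell}$. By (\ref{MEqn}), the points that are not good have total area at most $d/2$. Let
$$
t_0=\frac{r}{8\ell}=\frac{1}{8(d+1)\sqrt\ell}.
$$
Since $\ell\geq\log 2$, we have $t_0/r\leq 0.2$ and $t_0\leq 0.1$. If $x$ is good and $0\leq t\leq t_0$, then Lemma \ref{JensenLem} with $L=2\ell$ gives $\log F_x(t)\geq-0.6$. Hence $F_x(t)e^{-t^2/2}\geq 1/2$.

For $t>0$, the unique nearest point of $K$ to $x+t\nu(x)$ is $x$. So the map $(x,t)\mapsto x+t\nu(x)$ is injective, and (\ref{RayEqn}) yields
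$$
1\geq\int_{\textrm{good}}\int_0^{t_0}F_x(t)e^{-t^2/2}\,dt\,d\sigma(x)\geq\frac{t_0}{2}\,\sigma(\textrm{good}).
$$
Therefore
$$
\Gamma(K)\leq 16(d+1)\sqrt\ell+d/2\leq 33\,d\sqrt\ell.
$$

We turn to the second statement. We may assume that $\rho\leq r/(4\ell)$, since otherwise the claimed bound exceeds $1$. Let $y$ be an interior point of $K$ at distance $t<\rho$ from $\partial K$, and let $x$ be a nearest point of $\partial K$.

The points $y$ for which such an $x$ can be taken outside $\partial'K$ form a null set. To see this, fix $t$. Then $y$ is the nearest point to $x$ of the convex set $\{y':B(y',t)\subseteq K\}$. Projection onto a convex set is $1$-Lipschitz and $\partial K\setminus\partial'K$ is $\mathcal{H}^{n-1}$-null, so for each $t$ these $y$ form an $\mathcal{H}^{n-1}$-null set. The coarea formula for the distance to $\partial K$ now shows that they have Lebesgue measure zero.

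If $x\in\partial'K$, then $y=x-t\nu(x)$. Moreover $t\kappa_i\leq 1$ for all $i$, because $B(y,t)\subseteq K$. By the first part of Lemma \ref{JensenLem},
$$
0\leq F_x(-t)\leq\exp\Big(t\Big(h-\sum_i\kappa_i\Big)\Big)\leq M(x)^{2t/r}\leq M(x)^{1/(2\ell)}\leq e\big(1+e^{-2\ell}M(x)\big).
$$
The last step uses $1/(2\ell)<1$. By (\ref{RayEqn}) and (\ref{MEqn}), the probability in question is at most
$$
\rho\,e\,\big(\Gamma(K)+d/2\big)\leq 100\,\rho\,d\sqrt\ell.\qedhere
$$
\end{proof}

\section{Application to Noise Sensitivity, Learning and Approximation}\label{NSSec}

Klivans, O'Donnell and Servedio \cite{KOS} showed that any class of sets with surface area at most $\Gamma$ can be agnostically learned under the Gaussian distribution, to error $\epsilon$, in time $n^{O(\Gamma^2/\epsilon^4)}$. Combining this and Lemma \ref{LedouxLem} with Theorem \ref{MainThm}, we obtain the following.

\begin{cor}\label{NSCor}
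Every convex set $K$ of complexity $(d,m)$ satisfies $\gns_\delta(K)=O(d\sqrt{\delta\log 2m})$. The class of such sets can be agnostically learned under $\gamma$ in time $n^{O(d^2\log(2m)/\epsilon^4)}$.
\end{cor}

The next statement reduces to Nazarov's anticoncentration inequality when the $p_j$ are affine functions with unit gradient.

\begin{cor}
Let $P$ be the maximum of $m$ non-constant convex polynomials of degree at most $d$. Then for all $a<b$,
$$
\E\big[\,|\nabla P(X)|\,\one_{a\leq P(X)\leq b}\,\big]\leq 33\,d\sqrt{\log 2m}\,(b-a).
$$
\end{cor}
\begin{proof}
By the coarea formula, the left hand side is $\int_a^b\sigma(\{P=\theta\})\,d\theta$. For $\theta>\inf P$, the set $\{P=\theta\}$ is the boundary of $\{P\leq\theta\}$, which has complexity $(d,m)$.
\end{proof}

De, Nadimpalli and Servedio \cite{DNS} studied the number of halfspaces needed to approximate a convex set in Gaussian measure. We obtain a lower bound that allows inequalities of higher degree.

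\begin{cor}\label{BallCor}
Let $D\geq 2$ be even, let $n$ be sufficiently large in terms of $D$, and let
$$
B=\Big\{x\in\R^n:\ \sum_{i=1}^nx_i^D\leq n\,\E[X_1^D]\Big\}.
$$
Every convex set $K$ with $\gamma(K\triangle B)\leq 1/10$ has $\Gamma(K)=\Omega(\sqrt D)$. If $K$ has complexity $(d,m)$, then $2m\geq\exp(\Omega(D/d^2))$.
\end{cor}
\begin{proof}
Take $\delta=2/D$ in the definition of noise sensitivity. We may write $X_1=\xi+\zeta$ and $Y_1=\xi-\zeta$, where $\xi$ and $\zeta$ are independent centered Gaussians with variances $1-1/D$ and $1/D$. Then
$$
\E[X_1^DY_1^D]\leq\E[\xi^{2D}]+\E[\zeta^{2D}]=\big((1-1/D)^D+D^{-D}\big)\E[X_1^{2D}]\leq\tfrac12\E[X_1^{2D}].
$$
So the correlation of $X_1^D$ and $Y_1^D$ is at most $1/2$. By the central limit theorem, as $n\rightarrow\infty$, $\gns_\delta(B)$ tends to a limit that is at least $\arccos(1/2)/\pi=1/3$. For large $n$ we therefore have $\gns_\delta(K)\geq\gns_\delta(B)-1/5\geq 1/10$. The two claims now follow from Lemma \ref{LedouxLem} and Theorem \ref{MainThm}.
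\end{proof}

Taking $K=B$ gives a convex set of complexity $(D,1)$ with surface area $\Omega(\sqrt D)$.

\section{Application to Bounded Independence}\label{FoolSec}

In this section we prove Theorem \ref{FoolThm}. We follow the method that Diakonikolas and Kane \cite{DK} introduced for a single PTF. It requires that, at most points, the relevant polynomial be nearly constant on a small ball. They derive this from strong anticoncentration. We derive it, for all $m$ polynomials at once, from Theorem \ref{MainThm}.

We may assume that no $p_j$ is constant and that $|p_j|_2=1$ for all $j$. Let $\Lambda=\log(2dm/\epsilon)$.

\subsection{Stable Points}

\begin{defn}
A polynomial $p$ is \emph{$\rho$-stable} at $x$ if $|p(y)-p(x)|\leq|p(x)|/4$ for all $y\in B(x,\rho)$. A \emph{band} is an interval $(\frac45\theta,\theta]$ for which $\theta$ is an integer power of $5/4$.
\end{defn}

\begin{lem}\label{StableLem}
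There are a number $\rho=\Theta(\epsilon/(d^2\Lambda^{3/2}))$, a collection of $T=O(d\Lambda)$ bands, and a measurable partition $\R^n=E_{\textrm{in}}\cup E_{\textrm{out}}\cup E_{\textrm{bad}}$ such that:
\begin{enumerate}
\item If $x\in E_{\textrm{in}}$, then for every $j$, $p_j$ is $\rho$-stable at $x$ and $-p_j(x)$ lies in one of the bands.
\item If $x\in E_{\textrm{out}}$, then for some $j$, $p_j$ is $\rho$-stable at $x$ and $p_j(x)$ lies in one of the bands.
\item $\gamma(E_{\textrm{bad}})\leq\epsilon/4$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\eta$ be a small constant multiple of $\epsilon/(dm)$, and take the bands that meet $[\eta^d,1/\eta]$. Let $P=\max_jp_j$ and $K_\theta=\{P\leq\theta\}$. Each $K_\theta$ is either a null set or a convex set of complexity $(d,m)$. We put $x$ in $E_{\textrm{bad}}$ if one of the following holds:
\begin{itemize}
\item Some $|p_j(x)|$ lies outside $[\eta^d,1/\eta]$.
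\item $x\in K$, but $B(x,4\rho)\not\subseteq K$.
\item For the upper endpoint $\theta$ of one of our bands, $x\in K_\theta$ but $B(x,\rho)\not\subseteq K_\theta$.
\end{itemize}
By Lemma \ref{CWLem} and Markov's inequality, the first event has probability $O(md\eta)\leq\epsilon/8$. By Theorem \ref{MainThm}, the other two have total probability at most $100(4+T)\rho\,d\sqrt{\log 2m}$. This is at most $\epsilon/8$ for a suitable $\rho$ of the stated size. We divide the remaining points into $E_{\textrm{in}}$ and $E_{\textrm{out}}$ according to whether or not they lie in $K$.

Let $x\in E_{\textrm{in}}$ and $|w|\leq\rho$. The function $t\mapsto-p_j(x+tw)$ is concave and non-negative on $[-4,4]$. Its value at $1$ therefore lies between $3/4$ and $5/4$ times its value at $0$.

Let $x\in E_{\textrm{out}}$ and $|w|\leq\rho$. Choose $j$ with $p_j(x)=P(x)$, and let $(\frac45\theta,\theta]$ be the band containing this value. Then $p_j(x\pm w)\leq\theta\leq\frac54p_j(x)$. By convexity we also have $p_j(x+w)\geq 2p_j(x)-p_j(x-w)\geq\frac34p_j(x)$.
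\end{proof}

\subsection{The Wave Operator}

For $f\in L^2(\gamma)$ with Hermite components $f^{[0]},f^{[1]},\ldots$ and for $u\in\R$, let
$$
V_uf=\sum_{j\geq 0}\cos(u\sqrt j)\,f^{[j]}.
$$
This operator is a contraction and fixes constants. We need the fact that it has finite speed of propagation.

\begin{lem}[\cite{vNP}; see {\cite[Lemma 3]{DK}}]\label{WaveLem}
If $f$ vanishes outside a set $E$, then $V_uf$ vanishes at almost every point whose distance from $E$ exceeds $|u|$.
\end{lem}

Let $t\geq 2$ be an integer, to be chosen below, and let $N=dt$. Let $U$ be a random variable for which $4U/\rho$ has density proportional to $(\sin v/v)^{2N}$, and define
$$
Wf=\E_U[V_Uf].
$$
The characteristic function of $U$ is supported in $[-8N/\rho,8N/\rho]$. Hence $Wf$ is always a polynomial of degree at most $(8N/\rho)^2$. Also, $W$ is a contraction and $W1=1$. The next lemma is a version of \cite[Lemma 10]{DK}.

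\begin{lem}\label{CertLem}
Let $E$ be measurable, and let $q$ be a polynomial of degree at most $d$ such that $|q|\leq 1/2$ on $B(x,\rho)$ for every $x\in E$. Then $|q^t\,W\one_E|_2\leq 2^{1-t}$.
\end{lem}
\begin{proof}
Apply Chebyshev's bound on the growth of a polynomial outside an interval to the lines through a point $x\in E$. This shows that $|q|\leq(2|u|/\rho)^d$ on $B(x,|u|)$ whenever $|u|\geq\rho$. By Lemma \ref{WaveLem}, the norm $|q^tV_u\one_E|_2$ is therefore at most $2^{-t}$ for $|u|\leq\rho$, and at most $(2|u|/\rho)^N$ for $|u|>\rho$. By Minkowski's inequality (applied first with $q^t$ restricted to a large ball),
$$
|q^t\,W\one_E|_2\leq 2^{-t}+\E\big[(2|U|/\rho)^N\one_{|U|>\rho}\big].
$$
Since $(\sin v/v)^2\geq 1/2$ on $[-1,1]$, we have $\int(\sin v/v)^{2N}dv\geq 2^{1-N}$. The last expectation is thus at most
$$
2^N\int_4^\infty(v/2)^Nv^{-2N}\,dv=\frac{4^{1-N}}{N-1}\leq 2^{-N}\leq 2^{-t}.\qedhere
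$$
\end{proof}

\subsection{Proof of the Theorem}

\begin{proof}[Proof of Theorem \ref{FoolThm}]
Take $\rho$, $T$ and the partition from Lemma \ref{StableLem}. Choose $t=O(\Lambda)$ so that
$$
\alpha:=mT\,2^{1-t}\leq\epsilon/12,
$$
and let $k=2\lceil(8N/\rho)^2\rceil+2N=O(d^6\Lambda^5/\epsilon^2)$. Let $\mu$ be any probability measure whose moments of degree at most $k$ agree with those of $\gamma$, and write $\|\cdot\|$ for the norm of $L^2(\mu)$. Polynomials of degree at most $k/2$ have the same norm under $\mu$ as under $\gamma$. Put
$$
f=\one_K,\qquad w_{\textrm{in}}=W\one_{E_{\textrm{in}}},\qquad w_{\textrm{out}}=W\one_{E_{\textrm{out}}},\qquad w_{\textrm{bad}}=W\one_{E_{\textrm{bad}}}.
$$
The last three functions are polynomials whose sum is $1$.

Suppose that $E$ is a measurable set and $p=\pm p_j$, and that at every point of $E$ the polynomial $p$ is $\rho$-stable and takes a value in a fixed band $(\frac45\theta,\theta]$. Within distance $\rho$ of a point of $E$ we have $\frac35\leq p/\theta\leq\frac54$. So $q=1-p/\theta$ satisfies the hypothesis of Lemma \ref{CertLem}. Since $q\geq 1$ wherever $p\leq 0$,
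\begin{equation}\label{PieceEqn}
\|\one_{p\leq 0}\,W\one_E\|\leq\|q^t\,W\one_E\|=|q^t\,W\one_E|_2\leq 2^{1-t}.
\end{equation}

We can split $E_{\textrm{out}}$ into at most $mT$ such sets, each with $p=p_j$ for some $j$. Since $f\leq\one_{p_j\leq 0}$ for every $j$, Equation (\ref{PieceEqn}) gives $\|f\,w_{\textrm{out}}\|\leq\alpha$.

For each fixed $j$, we can split $E_{\textrm{in}}$ into at most $T$ such sets with $p=-p_j$. This gives $\|\one_{p_j\geq 0}\,w_{\textrm{in}}\|\leq T2^{1-t}$. Since $1-f\leq\sum_j\one_{p_j\geq 0}$, it follows that $\|(1-f)\,w_{\textrm{in}}\|\leq\alpha$.

Now let $g=w_{\textrm{in}}+w_{\textrm{bad}}=1-w_{\textrm{out}}$. Then $\|g\|=|g|_2\leq 1$ and $\|f-fg\|\leq\alpha$. Since $\mu(K)=\|f\|^2$, we have
$$
\big|\mu(K)-\|fg\|^2\big|\leq 2\alpha.
$$
Also $\|w_{\textrm{bad}}\|^2\leq\gamma(E_{\textrm{bad}})\leq\epsilon/4$, and so
$$
0\leq|g|_2^2-\|fg\|^2=\|(1-f)g\|^2\leq 2\alpha^2+\epsilon/2.
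$$
Thus $\mu(K)$ lies in an interval of length $4\alpha+2\alpha^2+\epsilon/2\leq\epsilon$ that does not depend on $\mu$. Applying this both to $\gamma$ and to the law of $X'$ proves the theorem.
\end{proof}

\section{Conclusion}\label{ConclusionSec}

We have shown that, for a convex set, the number of defining inequalities enters the Gaussian surface area only through the square root of its logarithm, whatever their degree. Three questions remain.

First, the correct dependence on $d$ in Theorem \ref{MainThm} lies between $\sqrt d$ and $d$. Theorem \ref{CurvThm} makes no use of convexity, so an improvement would have to bring convexity into the counting argument.

Second, we do not know whether Theorem \ref{FoolThm} holds for every convex set of complexity $(d,m)$. Our proof uses the values of the defining polynomials, and in general these may come very close to zero deep inside the set.

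Third, our results concern only Gaussian inputs. On $\{-1,1\}^n$, any quadratic can be made convex without changing its values, so an analogue for the hypercube would need a different hypothesis.

\begin{thebibliography}{99}

\bibitem{Ball} K. Ball, \emph{The reverse isoperimetric problem for Gaussian measure}, Discrete Comput. Geom. Vol. 10, pp. 411-420, 1993.

\bibitem{BCL} P. B\"urgisser, F. Cucker, M. Lotz, \emph{The probability that a slightly perturbed numerical analysis problem is difficult}, Math. Comp. Vol. 77, pp. 1559-1583, 2008.

\bibitem{CW} A. Carbery, J. Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$}, Math. Res. Lett. Vol. 8, pp. 233-248, 2001.

\bibitem{DNS} A. De, S. Nadimpalli, R. A. Servedio, \emph{Gaussian approximation of convex sets by intersections of halfspaces}, arXiv:2311.08575.

\bibitem{DK} I. Diakonikolas, D. M. Kane, \emph{Near-optimal independence for fooling Gaussian PTFs}, arXiv:2612.47788.

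\bibitem{HKM} P. Harsha, A. Klivans, R. Meka, \emph{An invariance principle for polytopes}, arXiv:0912.4884.

\bibitem{Intrinsic} \emph{Intrinsic geometry for Gaussian anti-concentration, bootstrap and approximations}, arXiv:2612.24214.

\bibitem{KaneGSA} D. M. Kane, \emph{The Gaussian surface area and noise sensitivity of degree-$d$ polynomial threshold functions}, Conference on Computational Complexity (CCC), pp. 205-210, 2010.

\bibitem{KaneStructure} D. M. Kane, \emph{A structure theorem for poorly anticoncentrated Gaussian chaoses and applications to the study of polynomial threshold functions}, Foundations of Computer Science (FOCS), 2012.

\bibitem{KOS} A. Klivans, R. O'Donnell, R. A. Servedio, \emph{Learning geometric concepts via Gaussian surface area}, Foundations of Computer Science (FOCS), 2008.

\bibitem{Ledoux} M. Ledoux, \emph{Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space}, Bull. Sci. Math. Vol. 118, pp. 485-510, 1994.

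\bibitem{Lotz} M. Lotz, \emph{On the volume of tubular neighborhoods of real algebraic varieties}, arXiv:1210.3742.

\bibitem{Nazarov} F. Nazarov, \emph{On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. Vol. 1807, pp. 169-187, 2003.

\bibitem{vNP} J. van Neerven, P. Portal, \emph{Finite speed of propagation and off-diagonal bounds for Ornstein-Uhlenbeck operators in infinite dimensions}, Ann. Mat. Pura Appl. Vol. 195, 2016.

\bibitem{OpenAI} OpenAI, \emph{Average sensitivity of polynomial threshold functions}, preprint, github.com/openai/math, September 2026.

\bibitem{Taylor} J. E. Taylor, \emph{A Gaussian kinematic formula}, Ann. Probab. Vol. 34, pp. 122-158, 2006.

\end{thebibliography}
\end{document}
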